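\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Query-optimal universal projective measurement of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective measurement of energy (PME) can be performed on a system with an unknown Hamiltonian in a time independent of the dimension. For energy scale $\Delta$ and resolution $\delta$, however, the known protocol interrupts the evolution at least of order $(\Delta/\delta)^2$ times. We present a PME with failure probability $\epsilon$ that uses $O((\Delta/\delta)\ln(1/\epsilon))$ interruptions and time $O(\ln(1/\epsilon)/\delta)$, and prove that both costs are optimal among dimension-independent protocols. The protocol prepares an eigenvector of the unknown evolution followed by a known reflection. The same idea lowers the cost of adding a quantum control to an unknown evolution of duration $t$ from $O((\Delta t)^2/\epsilon)$ queries to the optimal $\Theta(\Delta t+\ln(1/\epsilon)/\ln(e+\ln(1/\epsilon)/\Delta t))$. Finally, if energies must be reported relative to the mean of the spectrum, the optimal number of interruptions at fixed $\epsilon$ is $\Theta((\Delta/\delta)\ln(\Delta/\delta))$. The choice of the zero of energy therefore changes the complexity of measuring it.
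\end{abstract}

\maketitle

\section{Introduction}
A projective measurement of energy (PME) reports an eigenvalue of the Hamiltonian $H$ of a target system and leaves the target in the corresponding eigenspace. When $H$ is unknown, the apparatus, or probe, can learn about it only by letting the target evolve, so a finer resolution takes a longer time~\cite{AMP}.

Nakayama, Soeda, and Murao showed that this time need not grow with the dimension $d$ of the target, provided that a bound $\Delta$ on the width of the spectrum is given~\cite{NSM}. They add a quantum control to $U(t)=e^{-iHt}$, a task they named universal controllization, and then run quantum phase estimation (QPE)~\cite{Kitaev}.

Their controllization cuts the evolution into short pieces, which we call queries, and applies gates to the whole target after each piece. The number of queries thus sets both the gate count and the speed required of the probe. For resolution $\delta$ it is at least of order $(\Delta/\delta)^2$. The controllization in current use~\cite{Dong,Odake,Zhao} has the same quadratic cost, namely $O((\Delta t)^2/\epsilon)$ queries for error $\epsilon$.

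In this paper we remove the quadratic overhead from both tasks and prove matching lower bounds (Table~\ref{tab}). We then consider the convention $\Tr H=0$, which the earlier protocols impose automatically. It can be kept at the price of one logarithmic factor, and we prove that this factor is necessary.

\begin{table}[h]
\caption{Dimension-independent numbers of queries, with $L=\ln(1/\epsilon)$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Task & Refs.~\cite{NSM,Dong,Odake} & This paper & \\ \hline
Controllization & $O((\Delta t)^2/\epsilon)$ & $\Theta\big(\Delta t+L/\ln(e+L/\Delta t)\big)$ & Theorem~\ref{thC}\\
PME & $(\Delta/\delta)^2$ or more & $\Theta\big((\Delta/\delta)L\big)$ & Theorem~\ref{thP}\\
Traceless controllization, $\epsilon\ge e^{-\Delta t}$ & $O((\Delta t)^2/\epsilon)$ & $\Theta\big(\Delta t\ln(\Delta t/\epsilon)\big)$ & Theorem~\ref{thT}\\
Traceless PME, fixed $\epsilon$ & $(\Delta/\delta)^2$ or more & $\Theta\big((\Delta/\delta)\ln(\Delta/\delta)\big)$ & Theorem~\ref{thT}
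\end{tabular}
\end{ruledtabular}
\end{table}

\section{Projective measurement and its costs}
The eigenvalues $E_k$ of $H$ are promised to satisfy $E_{\max}-E_{\min}\le\Delta$. Nothing else about $H$ is known except $d$. A protocol alternates $H$-independent operations on the target and probe with queries $U(\tau_1),\dots,U(\tau_Q)$ of prescribed durations $\tau_q\ge0$. Its query cost is $Q$ and its time cost is $T=\sum_q\tau_q$. We study costs that can be achieved for every $d$, and all implied constants are absolute. Throughout, $0<\epsilon\le1/10$ and $L=\ln(1/\epsilon)$.

The two conditions for a PME in Ref.~\cite{NSM} have the following finite-accuracy form. A protocol is a \emph{$(\delta,\epsilon)$-PME} if for each $H$ there is a number $\lambda(H)$ such that, for every input eigenstate $\ket{E_k}$,
\begin{enumerate}
\item[(i)] the target is returned in $\ket{E_k}$, and
\item[(ii)] the outcome is within $\delta$ of $E_k-\lambda(H)$ with probability at least $1-\epsilon$.
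\end{enumerate}
Some offset $\lambda$ is unavoidable, because adding a constant to $H$ has no observable effect. It must be determined by $H$, so that independent runs agree.

Let $C_U=\ket0\bra0\otimes I+\ket1\bra1\otimes U$. A protocol is an \emph{$\epsilon$-controllization} of $U(t)$ if its channel is within $\epsilon$ in diamond norm of that of $C_{\exp[-i(H-\lambda)t]}$, for some $\lambda=\lambda(H)$. We call either task \emph{traceless} when $\lambda$ is required to equal $\mu:=\Tr H/d$.

\section{Controllization by a kicked reference}
An eigenvector of $H$ makes controllization easy, since a controlled swap can divert the evolution onto it~\cite{Kitaev}. A maximally mixed ancilla acts as a random eigenvector. This and related methods give a controlled gate with a \emph{random} phase~\cite{SMM,TWcontrol}. Outcomes obtained with different ancillas then disagree by an amount of order $\Delta$, in violation of (ii). Exact controllization is possible with $d$ queries~\cite{Dong}, and there are cheaper schemes for Hamiltonians of known locality~\cite{CBW}. Other high-precision transformations of forward evolutions have dimension-dependent costs~\cite{Chen}.

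Our approach is to find an eigenvector of a different operator, which also costs one query. The probe holds a \emph{reference} $\mathbb C^d\otimes\mathbb C^d$. Let $\ket\Phi=d^{-1/2}\sum_j\ket{jj}$ and define the kicked evolution
\begin{equation}
K_\tau=(2\ket\Phi\bra\Phi-I)\,(U(\tau)\otimes I),\qquad 0<\Delta\tau<\pi/2 .
\end{equation}
The eigenvalues of $U(\tau)$ lie on a short arc of the unit circle. Exactly one eigenvalue $e^{-i\lambda_\tau\tau}$ of $K_\tau$ stays on this arc, and all others lie on the opposite arc (Appendix~\ref{apK}). The number $\lambda_\tau\in[E_{\min},E_{\max}]$ is fixed by
\begin{equation}\label{secular}
\sum_{k=1}^d\tan\frac{(E_k-\lambda_\tau)\tau}{2}=0 .
\end{equation}
We denote the corresponding eigenvector by $\ket{v_\tau}$. It has a large overlap with $\ket\Phi$.

One query implements the gate
\begin{equation}
W_\tau=\ket0\bra0\otimes I\otimes K_\tau+\ket1\bra1\otimes U(\tau)\otimes I
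\end{equation}
on a control qubit, the target, and the reference. If the control is $\ket0$, we swap the target with the first half of the reference before and after the query, and then apply the reflection. For a target made of qubits this takes $O(\log d)$ elementary gates. With the reference in $\ket{v_\tau}$,
\begin{equation}\label{exact}
W_\tau\,\ket\psi\ket{v_\tau}=e^{-i\lambda_\tau\tau}\,\big(C_{\exp[-i(H-\lambda_\tau)\tau]}\ket\psi\big)\ket{v_\tau}
\end{equation}
for every control-target state $\ket\psi$. This identity is exact, so no error accumulates when $W_\tau$ is repeated.

Although $\ket{v_\tau}$ depends on the unknown $H$, the gate $W_\tau$ can test for it. We store the input in the probe and put the target in $I/d$. A test prepares the control in $\ket+$, applies $W_\tau$, and measures the control in the basis $\ket\pm$. Starting with a counter $c=0$, we perform $n$ rounds of the following rule.
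\begin{enumerate}
\item If $c=0$, reset the reference to $\ket\Phi$ and set $c=1$.
\item Otherwise, perform a test and change $c$ to $c\pm1$ on outcome $\pm$.
\end{enumerate}
The resulting state $\rho$ of the reference satisfies
\begin{equation}\label{prep}
\bra{v_\tau}\rho\ket{v_\tau}\ge1-\sin^n(\Delta\tau).
\end{equation}

Several ingredients have precedents. Repeated reflections are a standard way to freeze a state~\cite{FLP}, and unequal spacings suppress the leakage from it to high order~\cite{DGR}. The higher-order Zeno sequences of Ref.~\cite{Zeno} use either such spacings, which leave a third-order error term, or Trotter formulas, which need negative times beyond second order. A reflection combined with small phases also underlies the mean estimation algorithm of Kothari and O'Donnell~\cite{KO}, and the counter is a familiar device for noisy tests~\cite{FRPU}. What we add is the preparation of the isolated eigenvector from uncontrolled forward queries, and its use as an exact and reproducible phase reference.

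\section{PME by the kicked reference}\label{secPME}
Fix $\tau\le1/(2\Delta)$ and $\delta\le\Delta$. We prepare the reference with $n=\lceil\log_2(2/\epsilon)\rceil$ rounds and restore the input. All later operations commute with $\ket{v_\tau}\bra{v_\tau}$, and the reference is discarded at the end. We may therefore treat it as being exactly $\ket{v_\tau}$, except with probability $\epsilon/2$.

We now run QPE using Eq.~\eqref{exact}. With $B$ control qubits, QPE makes $2^B-1$ calls and returns the eigenphase within $2\pi/2^B$ with probability at least $8/\pi^2$~\cite{BHMT}. Take the least $B$ with $2^B\ge2\pi/(\delta\tau)$. Since $|(E_k-\lambda_\tau)\tau|\le1/2$, a successful run determines $E_k-\lambda_\tau$ within $\delta$. The median of $O(L)$ runs fails with probability at most $\epsilon/2$, which proves (ii). In every branch the input undergoes only powers of $U(\tau)$. Hence all Kraus operators are functions of $H$, and (i) holds exactly. The costs, including the preparation, are
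\begin{equation}\label{cost}
Q=O\big(L/(\delta\tau)\big),\qquad T=O(L/\delta).
\end{equation}
For $\tau=1/(2\Delta)$ this gives $Q=O(\Delta L/\delta)$. The interval between control operations is then set by the energy scale alone, whatever the desired accuracy.

\section{Implementation accuracy and optimal cost}
This query cost is of the same order as that of phase estimation when the controlled gate $C_{U(\tau)}$ is supplied~\cite{MdW}. That does not yet show optimality, because a PME may use arbitrarily long queries and may choose $\lambda(H)$ to its own advantage. Appendix~\ref{apP} proves that neither freedom helps. The idea is to raise the eigenvalues from $0$ to $\Delta$ one at a time, in a random basis. The first and last Hamiltonians are physically equivalent, so $\lambda$ must move by about $\Delta$ along the way. Keeping the outcome sharp during this motion takes $\Omega(\Delta L/\delta)$ queries.

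For controllization, we take $\tau=t/m$, prepare the reference with $m$ rounds, and apply $W_\tau^m$. The error is at most $2(\Delta t/m)^m$. A winding argument shows that this form of decay is the best possible (Appendix~\ref{apC}). The resulting query cost has the same form as the optimal cost of Hamiltonian simulation~\cite{GSLW}.

\section{The cost of fixing the zero of energy}
By Eq.~\eqref{secular}, our zero of energy depends only on the spectrum and on $\tau$, but it generally differs from $\mu$. The difference can be removed by extrapolating to $\tau=0$ with logarithmically many references. This yields a traceless PME, the task of Ref.~\cite{NSM} with its original convention, using $O((\Delta/\delta)\ln(\Delta/\delta)L)$ queries and the optimal time.

The extra logarithm is necessary (Appendix~\ref{apT}). Because time runs only forward, the final state of a protocol is a bounded analytic function of each eigenvalue in the lower half plane. We use this to construct two spectral distributions whose means differ by $3\delta$, yet which take $\Omega((\Delta/\delta)\ln(\Delta/\delta))$ queries to tell apart. Forward-only access is known to cause quadratic slowdowns in amplitude estimation and Hamiltonian testing~\cite{TWinverse,Allen,ELZ}. The present obstruction is of a different kind, since the time cost stays $O(1/\delta)$ and only the number of queries increases.

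\medskip
{\it Conclusion.---}We have determined the dimension-independent query costs of PME and of universal controllization, and the time cost of PME, up to constant factors. Under the traceless convention our bounds match at fixed $\epsilon$ for PME and for $\epsilon\ge e^{-\Delta t}$ for controllization. The remaining dependence on $\epsilon$ under that convention is open. So is the optimal cost at small $d$, where the $d$-query method can be cheaper. We have taken $\Delta$ as given throughout.

\appendix

\section{The kicked reference}\label{apK}
This appendix proves the two facts on which the protocols rest. We first find the spectrum of $K_\tau$ and then derive Eq.~\eqref{prep}. Put $\eta=\sin^2(\Delta\tau/2)<1/2$. Functions of $H$ act on the first half of the reference.

\subsection{Spectrum}
\begin{lem}\label{spec}
Equation~\eqref{secular} has a unique solution $\lambda_\tau$ in $\mathcal I=(E_{\max}-\pi/\tau,\,E_{\min}+\pi/\tau)$, and $\lambda_\tau\in[E_{\min},E_{\max}]$. The operator $K_\tau$ has a unit eigenvector $\ket{v_\tau}$ with eigenvalue $e^{-i\lambda_\tau\tau}$ and $|\langle\Phi|v_\tau\rangle|^2\ge1-\eta$. Every eigenvalue on the orthogonal complement of $\ket{v_\tau}$ has the form $-e^{-ix\tau}$ with $x\in[E_{\min},E_{\max}]$.
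\end{lem}
\begin{proof}
For $x\in\mathcal I$ let $Y_x=\tan[(H-x)\tau/2]$. The function $\Tr Y_x$ is continuous and strictly decreasing. It is nonnegative at $E_{\min}$ and nonpositive at $E_{\max}$, which proves the first claim.

Every point of the unit circle that is not of the stated form equals $e^{-ix\tau}$ for some $x\in\mathcal I$. If $K_\tau\ket w=e^{-ix\tau}\ket w$ for such an $x$, then $(U(\tau)+e^{-ix\tau})\ket w\propto\ket\Phi$. The operator on the left is invertible, and $2/(1+e^{-i\theta})=1+i\tan(\theta/2)$. Hence $\ket w\propto(1+iY_x)\ket\Phi$. From $U(\tau)(1+iY_x)=e^{-ix\tau}(1-iY_x)$ we obtain
\begin{equation}
K_\tau(1+iY_x)\ket\Phi=e^{-ix\tau}\Big[(1+iY_x)\ket\Phi-\frac{2i\,\Tr Y_x}{d}\ket\Phi\Big].
\end{equation}
This vector therefore has eigenvalue $e^{-ix\tau}$ exactly when $x=\lambda_\tau$. In that case its overlap with $\ket\Phi$ is $1$, and its squared norm is $1+\Tr Y_x^2/d\le1/(1-\eta)$.
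\end{proof}

\subsection{Preparation}
\begin{lem}
After $n$ rounds of the counter rule, Eq.~\eqref{prep} holds.
\end{lem}
\begin{proof}
Fix an eigenbasis of $K_\tau$ containing $\ket{v_\tau}$. A measurement in this basis commutes with the tests, so inserting one after each reset does not change $\bra{v_\tau}\rho\ket{v_\tau}$. Likewise, we may take the target to be in an eigenstate $\ket{E_k}$. Call the reference good if it is $\ket{v_\tau}$ and bad otherwise.

By Lemma~\ref{spec}, a reset gives a good reference with probability at least $1-\eta$. A test on a reference with eigenvalue $\zeta$ returns $+$ with probability $|\zeta+e^{-iE_k\tau}|^2/4$. This is at least $1-\eta$ for a good reference and at most $\eta$ for a bad one.

Let $X=c$ if the reference is good and $X=-c$ otherwise. Each round changes $X$ by $\pm1$, and the change is $+1$ with conditional probability at least $1-\eta$. With $r=\sqrt{\eta/(1-\eta)}<1$, after $n$ rounds
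\begin{equation}
\Pr[X\le0]\le\E\,r^X\le[(1-\eta)r+\eta/r]^n=\sin^n(\Delta\tau).
\end{equation}
The reference is good whenever $X>0$.
\end{proof}

\section{Optimal universal controllization}\label{apC}
Here we establish the first row of Table~\ref{tab}. Section~\ref{prel} sets up an averaging argument, which Appendix~\ref{apP} also uses.

\subsection{Preliminary}\label{prel}
Consider $H=gV\mathrm{diag}(x)V^\dagger$ with $g\in[0,\Delta]$, $x\in\{0,1\}^d$, and Haar-random $V$. Each query
\begin{equation}
U(\tau)=I+(e^{-ig\tau}-1)V\mathrm{diag}(x)V^\dagger
\end{equation}
is affine in $x$ and $2$-Lipschitz in $V$, whatever its duration. Let $f(V,x)$ be a matrix element of the output state or an outcome probability. It has modulus at most $1$ and contains at most $n=O(Q+1)$ factors of $U$ or $U^\dagger$. We use three facts.
\begin{enumerate}
\item[(a)] $\E_Vf$ is a symmetric polynomial of degree at most $n$ in $x$. It is therefore a polynomial of degree at most $n$ in $p=\sum_jx_j/d$~\cite{Beals}.
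\item[(b)] For fixed $n$ and large $d$, the coefficients of this polynomial in $p$ are bounded uniformly in $d$ and $g$, and are continuous in $g$. This follows by interpolation at $n+1$ well-separated points of the grid $\{0,1/d,\dots,1\}$.
\item[(c)] $\mathrm{Var}_Vf=O((Q+1)^2/d)$. Indeed, $f$ is $O(Q+1)$-Lipschitz in the Hilbert--Schmidt norm, and a real $\ell$-Lipschitz function on $\mathrm U(d)$ exceeds its mean by $u$ with probability at most $e^{-du^2/(12\ell^2)}$~\cite{Meckes}.
\end{enumerate}

\subsection{Accuracy of controllization}
\begin{theo}\label{thC}
For every integer $m\ge\Delta t$, there is a controllization of $U(t)$ with $Q=2m$, $T=2t$, and error at most $2(\Delta t/m)^m$. Conversely, if an $\epsilon$-controllization with $Q$ queries exists for every $d$, then
\begin{equation}\label{lowC}
2\epsilon\ge\Big(\frac{\Delta t}{8Q+4}\Big)^{4Q+2}.
\end{equation}
For $\Delta t\ge1$, the optimal query cost is thus $\Theta(\Delta t+L/\ln(e+L/\Delta t))$.
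\end{theo}
\begin{proof}
Take $\tau=t/m$ and $m$ preparation rounds, and apply $W_\tau^m$. This gate commutes with $\ket{v_\tau}\bra{v_\tau}$. By Eqs.~\eqref{exact} and \eqref{prep}, discarding the reference leaves a mixture of channels in which the ideal one has weight at least $1-(\Delta t/m)^m$. The upper bound follows.

For the converse, let $\rho_H$ be the output for the input $\ket+\ket0$, and define
\begin{equation}
f(H)=2\bra{1,0}(I\otimes U(t)^\dagger)\rho_H\ket{0,0}.
\end{equation}
We have $|f|\le1$ and $|f-e^{i\lambda t}|\le\epsilon$. Also $f(gI)=e^{igt}f(0)$, since $\rho_{gI}=\rho_0$. By (a), $F_g(p)=\E_Vf$ has degree at most $n=2Q+1$. By (c), $(1-\epsilon)^2-o(1)\le|F_g|^2\le1$ on the grid. By (b), for large enough $d$,
\begin{equation}\label{unimod}
\big||F_g(p)|^2-1\big|\le2\epsilon\qquad\text{for all }(g,p)\in[0,\Delta]\times[0,1].
\end{equation}
So $F$ has no zero in this rectangle and admits a continuous argument there. It is constant on the sides $g=0$ and $p=0$, and equals $e^{igt}f(0)$ on the side $p=1$. Consequently $\arg F_\Delta(p)$ increases by exactly $\Delta t$ from $p=0$ to $p=1$.

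Let $z$ be a complex zero of $F_\Delta$, and write $2z-1=(w+w^{-1})/2$ with $|w|>1$. The expression $|F_\Delta(p)|^2-1$ extends to a polynomial of degree at most $2n$ that equals $-1$ at $z$. Bernstein's bound on the growth of a polynomial away from an interval, with Eq.~\eqref{unimod}, gives $1\le2\epsilon|w|^{2n}$. Over $[0,1]$, the argument of the factor $p-z$ changes in magnitude by
\begin{equation}
\Big|\arg\frac{z-1}{z}\Big|=2\Big|\arg\frac{1-w^{-1}}{1+w^{-1}}\Big|\le4\arctan\frac1{|w|}\le4(2\epsilon)^{1/(2n)}.
\end{equation}
Summing over the zeros gives $\Delta t\le4n(2\epsilon)^{1/(2n)}$, which is Eq.~\eqref{lowC}.

Finally, the solution $r>a$ of $(a/r)^r=e^{-L}$ is $\Theta(a+L/\ln(e+L/a))$~\cite[Lemma~59]{GSLW}. We apply this to both bounds, noting that at least one query is needed when $\Delta t\ge1$.
\end{proof}

\section{Optimal PME}\label{apP}
This appendix shows that the protocol of Sec.~\ref{secPME} is optimal for every choice of $\lambda(H)$. Both lower bounds come from one lemma, which limits how fast a sharply peaked distribution can move.

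\subsection{Motion of a sharp distribution}
\begin{lem}\label{move}
Let $G_0\le\dots\le G_J$ be trigonometric sums with frequencies in $[-\sigma,\sigma]$ that map $\mathbb R$ into $[0,1]$. Suppose that $G_J(0)\le1/2\le G_0(\ell)$, and that $G_j(1-G_{j+1})\le\epsilon$ on $[0,\ell]$ for all $j<J$. Then $\sigma\ell=\Omega(JL)$.
\end{lem}
\begin{proof}
Let $\theta_j$ be the first point of $[0,\ell]$ at which $G_j=1/2$. Then $\theta_{j+1}\le\theta_j$, so it suffices to show that $r=\theta_j-\theta_{j+1}$ satisfies $\sigma r=\Omega(L)$. Since $G_j(\theta_{j+1})\le2\epsilon$, Bernstein's inequality $|G_j'|\le\sigma$ gives $\sigma r\ge3/10$.

Let $(f,a)$ be either $(G_j,\theta_j)$ or $(1-G_{j+1},\theta_{j+1})$, so that $f(a)=1/2$. The functions $e^{\pm i\sigma z}f(z)$ are bounded in the upper and lower half planes, respectively. The Poisson inequality gives
\begin{equation}
\ln|f(z)|\le\sigma|\mathrm{Im}\,z|+\frac1\pi\int_{\mathbb R}\frac{|\mathrm{Im}\,z|}{|z-x|^2}\ln f(x)\,dx .
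\end{equation}
We average this over the circle $|z-a|=r$. By subharmonicity, the left side averages to at least $-\ln2$. Because $\ln f\le0$, we may restrict the integral to $[\theta_{j+1},\theta_j]$, where $|z-x|\le2r$. Thus
\begin{equation}
-\ln2\le\frac{2\sigma r}{\pi}+\frac1{2\pi^2r}\int_{\theta_{j+1}}^{\theta_j}\ln f(x)\,dx .
\end{equation}
Adding the inequalities for the two choices of $f$ yields $\sigma r\ge L/(8\pi)-(\pi/2)\ln2$. Together with $\sigma r\ge3/10$, this proves the lemma.
\end{proof}

\subsection{Query cost and time cost}
\begin{theo}\label{thP}
Let $\delta\le\Delta/12$. For every $d$ there is a $(\delta,\epsilon)$-PME with $Q=O(\Delta L/\delta)$ and $T=O(L/\delta)$. Any query cost achievable for every $d$ is $\Omega(\Delta L/\delta)$, and any such time cost is $\Omega(L/\delta)$, even if condition (i) is dropped.
\end{theo}
\begin{proof}
The upper bounds are Eq.~\eqref{cost}. For the lower bounds, let $\hat E$ denote the outcome. An interval of length $2\delta$ cannot meet both $(-\infty,s]$ and $(s+2\delta,\infty)$. For any eigenstate input and any $s$, condition (ii) therefore implies
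\begin{equation}\label{sharp}
\Pr[\hat E\le s]\,\Pr[\hat E>s+2\delta]\le\epsilon .
\end{equation}
By shifting the outcome we may assume $\lambda(0)=0$.

\emph{Time cost.} Take $d=2$ and $H=E\ket1\bra1$. At $E=0$, the ideal outcomes for the inputs $\ket0$ and $\ket1$ both vanish. At $E=\Delta$ they differ by $\Delta$. Choose the input, and reverse the sign of $\hat E$ if necessary, so that the ideal outcome at $E=\Delta$ is at most $-\Delta/2$. Let
\begin{equation}
G_j(E)=\Pr[\hat E\le-\Delta/2+(2j+1)\delta],\qquad 0\le j\le J=\lceil\Delta/(4\delta)\rceil-2 .
\end{equation}
The last threshold is below $-\delta$. Hence $G_J(0)\le\epsilon$ and $G_0(\Delta)\ge1-\epsilon$. Each $G_j$ is a probability for all real $E$ and has frequencies in $[-T,T]$. Lemma~\ref{move} gives $T\Delta=\Omega(JL)$, with $J\ge\Delta/(12\delta)$.

\emph{Query cost.} In dimension $d+1$, take $H=\Delta V\mathrm{diag}(0,x)V^\dagger$ with input $V\ket0$. Facts (a)--(c) still apply, because the input is Lipschitz in $V$ and is unaffected by permutations of $x$. Define polynomials of degree at most $2Q$ by
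\begin{equation}
G_j(p)=\E_V\Pr[\hat E\le-\Delta+(2j+3)\delta],\qquad 0\le j\le J=\lceil\Delta/(2\delta)\rceil-3 .
\end{equation}
Again $G_J(0)\le\epsilon$. By Eq.~\eqref{sharp} and (c), $G_j(1-G_{j+1})\le\epsilon+o(1)$ on the grid as $d\to\infty$.

At $p=1$ we have $H=\Delta(I-V\ket0\bra0V^\dagger)$. To locate $\lambda(H)$, compare the runs with $H$ and with $\Delta I$ on the input $V\ket1$. Their outcomes concentrate within $\delta$ of $\Delta-\lambda(H)$ and of $0$, respectively, since $\Delta I$ is indistinguishable from $0$. Given $V\ket1$, the vector $V\ket0$ is uniform in a space of dimension $d$. Its expected weight at each query of the second run is thus at most $1/d$. Replacing the queries one at a time~\cite{BBBV} shows that the two final states are at expected distance at most $2Q/\sqrt d$. With probability $1-o(1)$ the two intervals must then intersect, so that $|\lambda(H)-\Delta|\le2\delta$. It follows that $G_0(1)\ge1-\epsilon-o(1)$.

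By (b), the $G_j$ converge uniformly on $[0,1]$ along a subsequence of dimensions. After the substitution $p=\sin^2(\theta/2)$, the limits satisfy Lemma~\ref{move} with $\sigma=2Q$ and $\ell=\pi$. Hence $Q=\Omega(JL)$, with $J\ge\Delta/(4\delta)$.
\end{proof}

\section{The traceless convention}\label{apT}
This appendix proves the last two rows of Table~\ref{tab}. The protocols are constructed in Sec.~\ref{extra}. Section~\ref{damp} isolates the consequence of forward evolution that we need, and Secs.~\ref{hard} and \ref{lowT} derive the lower bounds.

\begin{theo}\label{thT}
Let $\delta\le\Delta/12$, $\Delta t\ge1$, and $\Lambda=\ln(\Delta t/\epsilon)$.
\begin{enumerate}
\item There is a traceless $(\delta,\epsilon)$-PME with $Q=O((\Delta/\delta)\ln(\Delta/\delta)L)$ and $T=O(L/\delta)$. Any query cost achievable for every $d$ is $\Omega((\Delta/\delta)[\ln(\Delta/\delta)+L])$.
\item There is a traceless $\epsilon$-controllization with $Q=O(\Delta t\,\Lambda+\Lambda^2)$ and $T=O(t+\Lambda^2/\Delta)$. Any query cost achievable for every $d$ is $\Omega(\Delta t\,\Lambda)$.
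\end{enumerate}
\end{theo}

\subsection{Extrapolation of the zero of energy}\label{extra}
We use Richardson extrapolation with well-conditioned weights, in the spirit of Ref.~\cite{LKW}. First we continue $\lambda_\tau$ to complex $\tau$ with $|\tau|\le1/\Delta$. On the circle $|\lambda-\mu|=\Delta/2$, the numbers $w_k=(E_k-\lambda)\tau/2$ obey $|w_k|\le3/4$, so $|\tan w_k-w_k|\le|w_k|/4$. Therefore
\begin{equation}
\Big|\frac2{\tau d}\sum_k\tan w_k-(\mu-\lambda)\Big|\le\frac{3\Delta}8<\frac\Delta2 .
\end{equation}
By Rouch\'e's theorem, $(2/\tau d)\sum_k\tan w_k$ has exactly one root $\lambda$ inside the circle. This root is analytic and even in $\tau$, and equals $\mu$ at $\tau=0$. For $\tau>0$ it is real and lies in $\mathcal I$, so it is $\lambda_\tau$.

Let $N=4n$ with $n$ odd, and let $\mathsf T_n$ be the Chebyshev polynomial. The even polynomial $\beta(x)=[4\mathsf T_n(x/N)/x]^4$ has degree $N-4$, with $\beta(0)=1$ and $|\beta(j)|\le(4/j)^4$ for $1\le j\le N$. If $f$ is an even polynomial of degree at most $N$, the central difference of order $2N$ of $\beta f$ vanishes. This says that
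\begin{equation}
f(0)=\sum_{j=1}^Nc_jf(j),\qquad c_j=2(-1)^{j+1}\beta(j)\binom{2N}{N+j}\Big/\binom{2N}{N}=O(j^{-4}).
\end{equation}
In particular $\sum_jc_j=1$. Take $h\le1/(2N\Delta)$, and apply the identity to the Taylor polynomial of $x\mapsto\lambda_{xh}$. Cauchy's estimate for the remainder gives
\begin{equation}\label{rich}
\mu=\sum_{j=1}^Nc_j\lambda_{jh}+O(\Delta2^{-N}).
\end{equation}

For $2\le l\le N$ define $\alpha_l=h[l\lambda_{lh}-(l-1)\lambda_{(l-1)h}-\lambda_h]$. Then $|\alpha_l|\le lh\Delta\le1/2$ and $\sum_{l=2}^j\alpha_l=jh(\lambda_{jh}-\lambda_h)$. For a positive integer $M$, Eq.~\eqref{rich} becomes
\begin{equation}
(\mu-\lambda_h)Mh=\sum_{l=2}^Na_l\alpha_l+O(\Delta Mh2^{-N}),\qquad a_l=M\sum_{j=l}^N\frac{c_j}j=O(Ml^{-4}).
\end{equation}

Prepare the references $\ket{v_h},\dots,\ket{v_{Nh}}$. Two queries, of durations $(l-1)h$ and $h$, then implement the qubit gate $Z_l=\mathrm{diag}(1,e^{i\alpha_l})$ up to a global phase. In the branch $\ket0$, both are used to apply $K_{lh}$ to $\ket{v_{lh}}$. In the branch $\ket1$, they are used to apply $K_{(l-1)h}$ and $K_h$ to their respective references. Exchanging the branches gives $Z_l^\dagger$, and applying $Z_l$ to the AND of two qubits gives its controlled version.

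We implement $Z_l^{a_l}$ by repetition for the integer part of $a_l$. For the fractional part we use Corollary~72 of Ref.~\cite{GSLW}: if $A$ is Hermitian, $\|A\|\le1/2$, and $a\in[-1,1]$, then $e^{iaA}$ can be implemented to error $\epsilon'$ with $O(\ln(1/\epsilon'))$ controlled uses of $e^{\pm iA}$. The product of the $Z_l^{a_l}$ implements
\begin{equation}
\Gamma_M=\mathrm{diag}\big(1,e^{i(\mu-\lambda_h)Mh}\big)
\end{equation}
to error $\epsilon'+O(\Delta Mh2^{-N})$. Since $\sum_ll|a_l|=O(M)$, the costs including all preparations are
\begin{equation}\label{costG}
Q=O\big(M+N\ln(N/\epsilon')\big),\qquad T=O\big(Mh+N\ln(N/\epsilon')/\Delta\big).
\end{equation}

For traceless controllization, take $N=\Theta(\Lambda)$ with a sufficiently large constant, $M=\lceil2N\Delta t\rceil$, $h=t/M$, and $\epsilon'=\epsilon/3$. Apply $W_h^M$ with a reference prepared in $O(L)$ rounds, followed by $\Gamma_M$ on the control. Equations~\eqref{exact} and \eqref{costG} give the upper bounds in part~2.

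For a traceless PME, take $N=\Theta(\ln(\Delta/\delta))$, again with a large constant, and $h=1/(2N\Delta)$. The protocol of Sec.~\ref{secPME} with $\tau=h$ measures $E_k-\lambda_h$ within $\delta/2$, with failure probability $\epsilon/2$. Separately, we estimate $\mu-\lambda_h$ within $\delta/2$ by QPE. This uses the $O(N)$ gates $\Gamma_M$ with $\Delta Mh=1,2,4,\dots,O(\Delta/\delta)$, each with error a small multiple of $1/N$. By Eq.~\eqref{costG}, one run takes $O(N\Delta/\delta)$ queries and time $O(1/\delta)$, and it succeeds with probability at least $2/3$. Subtracting the median of $O(L)$ independent runs gives the upper bounds in part~1.

\subsection{Damping a set of levels}\label{damp}
Now let $H=\sum_jE_jP_j$ with $P_j=\ket j\bra j$. Purify a protocol with a fixed input. Let $\psi_q$ be its state before the $q$th query and $\psi$ its final state. For a set $S$ of levels, put $P_S=\sum_{j\in S}P_j$ and $w_S=\sum_q\|P_S\psi_q\|^2$. The weights $w_j$ of single levels sum to $Q$.

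As a function of $E_j$, the vector $\psi$ is a finite sum of terms proportional to $e^{-iuE_j}$ with $u\ge0$. It extends analytically to $\mathrm{Im}\,E_j\le0$, where the queries are contractions. Let
\begin{equation}
\omega(E)=\frac{y}{\pi(E^2+y^2)}
\end{equation}
be the Cauchy density of width $y>0$. The second inequality below is related to the one-level estimates of Allen \emph{et al.}~\cite{Allen}, which are stated in terms of evolution time.

\begin{lem}\label{ldamp}
Let $\psi'$ be the final vector when $E_j$ is replaced by $E_j-iy$ for all $j\in S$. Let $\psi''$ be the final state when these levels instead receive independent real shifts with density $\omega$. Then
\begin{equation}
\|\psi-\psi'\|^2\le4w_S,\qquad \E\|\psi-\psi''\|^2\le4w_S .
\end{equation}
\end{lem}
\begin{proof}
The damped query is $U(\tau_q)(I-b_qP_S)$, where $b_q=1-e^{-y\tau_q}\in[0,1]$. Hence
\begin{equation}
1-\langle\psi|\psi'\rangle=\sum_qb_q\bra{\psi_q}P_S\ket{\psi_q'},\qquad
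1-\|\psi'\|^2=\sum_q(2b_q-b_q^2)\|P_S\psi'_q\|^2\ge\sum_qb_q^2\|P_S\psi_q'\|^2 .
\end{equation}
Put $\xi=|1-\langle\psi|\psi'\rangle|\ge1-\|\psi'\|$. The Cauchy--Schwarz inequality gives $\xi^2\le w_S(1-\|\psi'\|^2)\le2w_S\xi$, so $\xi\le2w_S$. For $u\ge0$ we have $\int e^{-iuE}\omega(E)\,dE=e^{-uy}$, and therefore $\E\psi''=\psi'$. Both quantities in the lemma are thus at most $2-2\,\mathrm{Re}\langle\psi|\psi'\rangle\le2\xi$.
\end{proof}

\subsection{Two spectra that are hard to distinguish}\label{hard}
\begin{lem}\label{lhard}
Let $y\ge1$ and $p=e^{-2\pi y}$. There are probability measures $\nu_0$ and $\nu_1$ on $[-1,1]$, with means $0$ and $2\pi yp$, that have the following property for every $d$. Let $H=\mathrm{diag}(0,E_1,\dots,E_d)$, with the $E_j$ drawn independently, all from $\nu_0$ or all from $\nu_1$. Then the acceptance probabilities of any $Q$-query protocol in the two cases differ by $O(\sqrt{pQ})$.
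\end{lem}
\begin{proof}
\emph{The measures.} In the upper half plane define
\begin{equation}
\kappa(z)=\frac{ip}{y}\sin^2\Big(\frac y2\log\frac{z+1}{z-1}\Big),
\end{equation}
with the principal logarithm, and use its boundary values on $\mathbb R$. The imaginary part of the logarithm is at most $\pi$ in modulus, so $|\kappa|\le(p/y)e^{\pi y}=\sqrt p/y<1/16$. At infinity, $\kappa(z)=ipy/z^2+O(z^{-4})$. Closing contours in the upper half plane gives
\begin{equation}\label{orth}
\int_{\mathbb R}e^{iuE}\kappa(E)\,dE=0\quad(u\ge0),\qquad \lim_{R\to\infty}\int_{-R}^RE\,\kappa(E)\,dE=\pi yp .
\end{equation}
For real $|E|>1$, the value $\kappa(E)$ is purely imaginary and
\begin{equation}\label{tail}
|\kappa(E)|\le5\pi p\,\omega(E).
\end{equation}
To see this, bound the squared sine by $1$ for $|E|\le2y$ and by $4y^2/E^2$ for $|E|\ge2y$.

For $s\in[0,1]$, let $\nu_s$ have an atom of mass $1/2$ at $0$ and the density $1/4+2s\,\mathrm{Re}\,\kappa\ge1/8$ on $[-1,1]$. By Eq.~\eqref{orth}, it is a probability measure with mean $2\pi syp$.

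\emph{Adding tails.} Let $\tilde\nu_s$ be obtained from $\nu_s$ by moving mass $p$ from the atom to the density $p\omega$. A sample of $\tilde\nu_s^{\otimes d}$ arises from one of $\nu_s^{\otimes d}$ by giving each zero entry a Cauchy shift with probability $2p$. The shifted set $S$ has $\E w_S\le2pQ$. By Lemma~\ref{ldamp}, passing from $\nu_s$ to $\tilde\nu_s$ changes the acceptance probability by at most $\sqrt{8pQ}$. It remains to show that the acceptance probability $A(s)$ under $\tilde\nu_s$ satisfies $|A'(s)|=O(\sqrt{pQ})$.

\emph{The derivative.} Let $\varrho$ be the density of the continuous part of $\tilde\nu_s$. Put $a=\kappa/\varrho$ away from the atom and $a(0)=0$. Then $a$ is bounded and $a\,d\tilde\nu_s=\kappa\,dE$. Moreover,
\begin{equation}\label{chi}
|\kappa|^2/\varrho\le25\pi^2p\,\omega .
\end{equation}
Outside $[-1,1]$ this follows from Eq.~\eqref{tail}. Inside, it follows from $|\kappa|^2/\varrho\le8p/y^2$ and $\omega\ge1/(2\pi y)$.

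Regard $\psi$ as a vector-valued element of $L^2(\tilde\nu_s^{\otimes d})$. Write $a_j$ for multiplication by $a(E_j)$, and $\mathsf M$ for the accepting POVM element. Since $\partial_s\tilde\nu_s=2\,\mathrm{Re}(a)\,\tilde\nu_s$, we have $A'(s)=2\,\mathrm{Re}\sum_j\langle\mathsf M\psi,a_j\psi\rangle$.

Let $\Pi$ be the orthogonal projection of $L^2(\tilde\nu_s)$ onto the closed span of $\{e^{-iuE}:u\ge0\}$, and let $\Pi_j$ be its action on the variable $E_j$. Every $\Pi_j$ fixes $\psi$ and $\mathsf M\psi$. Thus
\begin{equation}\label{deriv}
|A'(s)|\le2\Big\|\sum_j\chi_j\Big\|,\qquad\chi_j=\Pi_ja_j\psi .
\end{equation}
The $\chi_j$ are mutually orthogonal. Indeed, operators on different variables commute, and $\psi$ has unit norm at every real point. So for $l\ne j$,
\begin{equation}
\langle\chi_l,\chi_j\rangle=\langle a_l\Pi_j\psi,a_j\Pi_l\psi\rangle=\langle a_l\psi,a_j\psi\rangle=\Big|\int\kappa\,dE\Big|^2=0 .
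\end{equation}

Let $\psi^{(j)}$ be $\psi$ with $E_j$ set to $0$. Equation~\eqref{orth} says that $\Pi a=0$, so $\chi_j=\Pi_ja_j(\psi-\psi^{(j)})$. Equation~\eqref{chi} and Lemma~\ref{ldamp} with $S=\{j\}$ now give
\begin{equation}
\|\chi_j\|^2\le25\pi^2p\;\E\int\|\psi-\psi^{(j)}\|^2\,\omega(E_j)\,dE_j\le100\pi^2p\;\E[w_j\,|\,E_j=0]\le400\pi^2p\;\E w_j .
\end{equation}
The first expectation is over the other levels, and the last step uses $\tilde\nu_s(\{0\})\ge1/4$. Summing over $j$ and using orthogonality in Eq.~\eqref{deriv}, we find $|A'(s)|\le40\pi\sqrt{pQ}$.
\end{proof}

\subsection{Lower bounds}\label{lowT}
We now complete the proof of Theorem~\ref{thT}. Choose units with $\Delta=2$. Every sufficiently small $\gamma>0$ equals $2\pi ye^{-2\pi y}$ for some $y\ge1$, and then $1/p=2\pi y/\gamma\ge\gamma^{-1}\ln(1/\gamma)$. By Lemma~\ref{lhard}, distinguishing $\nu_0$ from $\nu_1$ with constant bias takes $\Omega(\gamma^{-1}\ln(1/\gamma))$ queries. As $d\to\infty$, the mean $\mu$ converges in probability to $0$ in the first case and to $\gamma$ in the second.

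A traceless PME on the input $\ket0$ estimates $-\mu$ within $\delta$, so it distinguishes the two cases for $\gamma=3\delta$. This gives $Q=\Omega((\Delta/\delta)\ln(\Delta/\delta))$ for large $\Delta/\delta$. Theorem~\ref{thP} covers bounded $\Delta/\delta$ and supplies the term $\Delta L/\delta$. Part~1 follows.

A traceless controllization applied to $\ket+\ket0$ gives the control the relative phase $e^{i\mu t}$, so it distinguishes the two cases for $\gamma=\pi/t$. This gives $Q=\Omega(\Delta t\ln(\Delta t))$ for large $\Delta t$. For part~2 it remains to prove $Q=\Omega(\Delta t\,L)$ for all $\Delta t\ge1$.

Run the protocol on $\ket+\ket0$ with $H=0$. For large $d$, choose $b\in[1/(2000Q),1/(1000Q)]$ such that $bd$ is an integer. Let $S$ consist of the $bd$ levels other than $0$ with the smallest weights, so that $w_S\le2bQ\le1/500$. Let $\psi(z)$ be the final vector for $H=zP_S$, whose mean is $bz$. With the bras acting on the control qubit, define
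\begin{equation}
D(z)=e^{-ibzt}\langle1|\psi(z)\rangle-\langle0|\psi(z)\rangle .
\end{equation}
This vector is analytic in $z$, and $\|D\|^2\le2$ in the lower half plane. For $z\in[-\Delta,\Delta]$, the quantity $\|D\|^2/2$ is the probability of finding the control orthogonal to its ideal state, so it is at most $\epsilon$.

Take $y=2/(bt)$. We have $\|\langle0|\psi(0)\rangle\|\ge\sqrt{(1-\epsilon)/2}>0.67$, and Lemma~\ref{ldamp} gives $\|\psi(-iy)-\psi(0)\|<0.09$. Hence $\|D(-iy)\|\ge0.67-0.09-e^{-2}>0.4$. The Poisson inequality for the subharmonic function $\ln(\|D\|^2/2)$ yields
\begin{equation}
\ln0.08\le-\frac{2L}\pi\arctan\frac\Delta y\le-\frac{2L}\pi\arctan\frac{\Delta t}{4000Q}.
\end{equation}
By Eq.~\eqref{lowC}, $\Delta t\le12Q$, so the last arctangent is $\Theta(\Delta t/Q)$. Therefore $Q=\Omega(\Delta t\,L)$, which completes the proof. \qed

\end{document}
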